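# Lifting and descent of étale almost algebras: the sharp finiteness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabber and Ramero proved that étale and weakly étale almost algebras lift uniquely over nilpotent ideals and, more generally, descend along strictly finite morphisms. They asked whether "strictly finite" can be replaced by "finite" or "almost finite" with nilpotent kernel. We prove descent for a class containing all finite and all uniformly almost finite morphisms with nilpotent kernel, and we also weaken the nilpotence hypothesis. Over a rank one valuation ring, our finiteness condition is liminf δ·n(δ) = 0, where n(δ) is the number of generators needed at precision δ. Descent can fail for n(δ) ≤ ⌈c/δ⌉, however small c > 0 is. We also answer a second question of Gabber and Ramero: faithfully flat morphisms need not descend almost projectivity.

## 1. Introduction

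We use the setting and terminology of [GR1]. Thus V is a ring, 𝔪 = 𝔪² is an ideal, and 𝔪⊗_V 𝔪 is flat. We write M ↦ Mᵃ for passage to almost modules and M ↦ M_* for its right adjoint. An A-algebra C is *weakly étale* (resp. *étale*) if it is flat over A and flat (resp. almost projective) over C⊗_A C. No finiteness condition is imposed on C. These algebras form categories wÉt(A) and Ét(A).

A morphism, or a family of morphisms, of almost algebras is called a **cover** if it is of universal effective descent for both wÉt and Ét.

### Previously known results

The lifting theorem of Gabber and Ramero extends work of Faltings. It says that wÉt(A) ≃ wÉt(A/I) and Ét(A) ≃ Ét(A/I) for nilpotent I [GR1, Theorem 3.3.12]. In characteristic p it suffices that a power of Frobenius kills I [GR1, Remark 3.5.12].

The nilpotent case is contained in their descent theorem. Call A → B *strictly finite* if its kernel is nilpotent and B = Sᵃ for a finite A_*-algebra S.

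**Theorem** ([GR1, Theorem 3.4.22]; [GR2, Theorem 3.4.37]). *Let A → B be strictly finite.*

1. *Every base change of A → B is strictly finite.*
2. *A flat A-module M is almost projective if B⊗_A M is almost projective over B.*
3. *A → B is a cover.*

They pose two questions.

* **Question 1** [GR1, Remark 3.4.26]. Does this theorem hold with "strictly finite" replaced by "finite with nilpotent kernel", or even by "almost finite with nilpotent kernel"?
* **Question 2** [GR1, Remark 3.3.17(iii)]. Does every faithfully flat morphism descend almost projectivity? They prove this for almost finitely generated modules, and for morphisms that are almost finitely presented as modules. For ordinary rings it is a theorem of Raynaud and Gruson [RG].

To my knowledge both questions have remained open. Later results concern algebras satisfying finiteness conditions. Examples are the lifting of almost finite étale algebras over complete rings [GR2, §5.3] and Rydh's descent theorems for ordinary étale morphisms [Ry].

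### New results

Every morphism of almost algebras has the form Rᵃ → Sᵃ for a homomorphism R → S of V-algebras: take R = A_* and S = B_*.

**Definition.** A *bound* for R → S is a pair (𝔞, n), with 𝔞 ⊂ V an ideal and n ≥ 1, such that 𝔞S lies in an R-submodule of S generated by n elements. We call R → S **moderate** if

$$\mathfrak m\subset\sum_{(\mathfrak a,n)\text{ a bound}}\mathfrak a^{\,n+1}.$$

An ideal J ⊂ R is **almost nilpotent** if for each ε ∈ 𝔪 there is N with εJ^N = 0. It is **almost bounded nil** if for each ε ∈ 𝔪 there is N with εx^N = 0 for all x ∈ J. The first condition implies the second.

**Theorem A.** *Let R → S be moderate, with almost bounded nil kernel J. Put A = Rᵃ and B = Sᵃ.*

1. *For every R-algebra R′, the map R′ → R′⊗_R S is moderate and its kernel J′ is almost bounded nil. If J is almost nilpotent, so is J′.*
2. *If J is almost nilpotent, a flat A-module M is almost projective whenever B⊗_A M is almost projective over B.*
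3. *A → B is a cover.*

Call A → B *uniformly almost finite* with bound n if, for every finitely generated ideal 𝔪₀ ⊂ 𝔪, some A-linear map Aⁿ → B has cokernel killed by 𝔪₀. Finite morphisms are uniformly almost finite.

**Corollary 1.** *All three parts of the Gabber–Ramero theorem hold with "strictly finite" replaced by "finite with nilpotent kernel", or by "uniformly almost finite with nilpotent kernel". If the bound is n and Ker(A → B)^k = 0, then Ker(C → C⊗_A B)^{nk} = 0 for every A-algebra C.*

**Corollary 2 (lifting).** *If J ⊂ R is almost bounded nil, base change gives equivalences*

$$\text{wÉt}(R^a)\simeq\text{wÉt}((R/J)^a),\qquad \text{Ét}(R^a)\simeq\text{Ét}((R/J)^a).$$

*The same holds with S in place of R/J whenever R → S is moderate and the kernels of R → S and S⊗_R S → S are almost bounded nil.*

For example, let V be the ring of integers of ℂ_p, let R = V[x]/(p^{1/k}x^k : k ≥ 1), and let J = (x). Then Corollary 2 applies, although Jᵃ is not nilpotent.

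Now let V be a non-discrete rank one valuation ring, with additive valuation v and maximal ideal 𝔪. Put 𝔞_δ = {a : v(a) ≥ δ}. Let n(δ) be the least n for which (𝔞_δ, n) is a bound, or ∞ if there is none. Then

$$R\to S\text{ is moderate}\iff \liminf_{\delta\to0}\ \delta\, n(\delta)=0. \tag{1}$$

Indeed, 𝔞_δ^{n+1} contains all elements of valuation > (n+1)δ, which gives "⇐". Conversely, if R → S is moderate, each nonzero ε ∈ 𝔪 lies in 𝔞^{n+1} for a single bound (𝔞, n). For δ = v(ε)/(n+1) we then have 𝔞_δ ⊂ 𝔞, so δ·n(δ) ≤ v(ε).

The next theorem shows that the 0 in (1) cannot be relaxed to any positive constant. Together with Corollary 1 it settles Question 1.

**Theorem B.** *Let V be a rank one valuation ring containing a nonzero t ∈ 𝔪 with a compatible system of rational powers t^r, r ≥ 0. There is an injection R → S with n(δ) ≤ ⌈v(t)/δ⌉ for all δ > 0, such that the almost finite monomorphism A = Rᵃ → B = Sᵃ has the following properties.*

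1. *There is a nonzero A-algebra C with C⊗_A B = 0.*
2. *There is a flat A-module M that is not almost projective, with B⊗_A M ≅ B.*
3. *For both wÉt and Ét, the functor to descent data along A → B is neither full nor essentially surjective.*

Replacing t by a root makes v(t) as small as we wish. Finally, Question 2 has a negative answer, already over the integers of ℂ_p.

**Theorem C.** *Let K be a complete field with a non-discrete rank one valuation, with valuation ring V and maximal ideal 𝔪. All faithfully flat morphisms Vᵃ → B descend almost projectivity if and only if K is spherically complete.*

*More precisely, suppose K is not spherically complete, and let W be the valuation ring of a spherically complete rank one extension. Then there is a nonzero flat V-module M with Hom_V(M,V) = 0 such that (W⊗_V M)ᵃ is almost projective over Wᵃ.*

The main step towards Theorem A is the determinant construction of §4. It shows that, after an approximately split base change, a moderate injection acquires sections over the members of a finite closed covering. The construction elaborates on Fitting's lemma, which [GR1] uses for part 1 of the strictly finite theorem. Its use of a vanishing n-fold product is inspired by Mathew's notion of descendability (see [Ma, §5]).

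## 2. Quoted results

Besides the basic formalism of almost modules, we use the following facts.

**(F0)** For each k ≥ 1, the ideal 𝔪 is generated by the k-th powers of its elements [GR1, Proposition 2.1.5(ii)].

**(F1)** Covers define a Grothendieck topology [Gi, II.1.1.3]. In particular:

* a composite of covers is a cover;
* if a composite A → B → C is a cover, so is A → B;
* if (A → A_i)_i is a cover and every A_i → A_i⊗_A B is a cover, then A → B is a cover.

**(F2)** Let I₁, …, I_n be ideals of A with I₁⋯I_n = 0. Then A → ∏ A/I_j, or equivalently the family (A → A/I_j)_j, is a cover. A flat A-module M is almost projective if each M/I_jM is almost projective over A/I_j. This is a special case of the strictly finite theorem above, since (⋂ I_j)ⁿ = 0.

**(F3)** If pR = 0 for a prime p and a power of Frobenius kills J ⊂ R, then Rᵃ → (R/J)ᵃ is a cover. This is [GR1, Lemma 3.5.2(iv) and Proposition 3.5.13], applied over V/pV. The change of base ring is justified by [GR1, Remarks 2.1.3(ii) and 2.2.3].

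**(F4)** For an R-module M, the module Mᵃ is almost projective if and only if 𝔪·Ext¹_R(M,N) = 0 for all N [GR1, §2.3]. Equivalently, ε·id_M factors through a free R-module for each ε ∈ 𝔪. Almost projectivity is stable under base change.

## 3. Almost split families

In this section tensor products are over A. A family of A-algebras (η_i : A → A_i)_i is **almost split** if there are A-linear maps r_i : A_i → A and elements ε_i ∈ V such that r_iη_i = ε_i·id_A and the ideal generated by the ε_i contains 𝔪. This property is stable under base change. An almost module killed by all the ε_i is zero.

The following is an approximate form of the classical descent argument for split ring extensions.

**Proposition 3.1.** *An almost split family is a cover. An A-module N is flat (resp. almost projective) if every A_i⊗N is flat (resp. almost projective) over A_i.*

*Proof.* **Descent of modules.** A descent datum consists of A_i-modules M_i and A_i⊗A_j-linear isomorphisms θ_{ij} : M_i⊗A_j → A_i⊗M_j satisfying the cocycle condition. Put u_{ij} = θ_{ij}(1⊗η_j) : M_i → A_i⊗M_j. The cocycle condition gives

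$$(1\otimes u_{jk})\,u_{ij}=(1\otimes\eta_j\otimes1)\,u_{ik}. \tag{2}$$

The functor Φ from A-modules to descent data has a right adjoint. It sends our datum to the equalizer Γ ⊂ ∏ M_i on which the projections p_i satisfy

$$u_{ij}\,p_i=(\eta_i\otimes1)\,p_j\qquad\text{for all }i,j. \tag{3}$$

The counit consists of the A_j-linear extensions c_j : Γ⊗A_j → M_j of the p_j.

Put ρ_{ij} = (r_i⊗1)u_{ij} : M_i → M_j. Applying r_i⊗1⊗1 to (2) gives u_{jk}ρ_{ij} = (η_j⊗1)ρ_{ik}. Hence the ρ_{ij} define a map ρ_i : M_i → Γ. By (3), ρ_ip_i = ε_i. Define an A_j-linear map

$$d_{ij}=(\rho_i\otimes1)\,\theta_{ij}^{-1}\,(\eta_i\otimes1):M_j\longrightarrow\Gamma\otimes A_j .$$

The A_j-linear maps c_j(ρ_i⊗1) and (r_i⊗1)θ_{ij} agree on M_i, so they are equal. It follows that c_jd_{ij} = ε_i. By (3) we also have

$$d_{ij}\,p_j=(\rho_i\otimes1)(p_i\otimes\eta_j)=\varepsilon_i(1\otimes\eta_j),$$

so d_{ij}c_j = ε_i. Thus every ε_i kills the kernel and cokernel of c_j, and the counit is an isomorphism.

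The natural maps X → A_i⊗X → X given by η_i and r_i compose to ε_i. So if A_i⊗f is an isomorphism, then ε_i kills Ker f and Coker f. Hence Φ is conservative. By the triangle identity the unit is an isomorphism too.

Thus Φ is an equivalence. It is symmetric monoidal, so algebras also descend.

**Flatness.** Suppose all A_i⊗N are flat, and let X → Y be a monomorphism. Put X^♯ = alHom_A(A_i, X). There are natural maps X → X^♯ → X with composite ε_i. The map X^♯ → Y^♯ is a monomorphism of A_i-modules, so N⊗X^♯ → N⊗Y^♯ is a monomorphism. Therefore every ε_i kills Ker(N⊗X → N⊗Y), and N is flat.

**Almost projectivity.** Suppose all A_i⊗N are almost projective, and let X → Y be an epimorphism. By adjunction, alHom_A(N, A_i⊗X) → alHom_A(N, A_i⊗Y) is an epimorphism. Using the maps X → A_i⊗X → X, we see that every ε_i kills the cokernel of alHom_A(N,X) → alHom_A(N,Y). So N is almost projective.

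**Étale algebras.** Let C be an A-algebra with all A_i⊗C weakly étale (resp. étale) over A_i. Apply the last two steps to C as an A-module, and to C as a C⊗C-module with the almost split family (C⊗C → A_i⊗C⊗C)_i. This shows that C is weakly étale (resp. étale). The whole argument applies after any base change. ∎

## 4. The determinant construction

**Proposition 4.1.** *Let R → S be injective, with bound (𝔞, n). There are an R-algebra T and ideals I₁, …, I_n ⊂ T such that:*

* (a) *I₁⋯I_n = 0;*
* (b) *for each j there is an R-algebra homomorphism S → T/I_j;*
* (c) *for each γ ∈ 𝔞^{n+1} there is an R-linear map r : T → R with r(1) = γ.*

*Proof.* Choose a polynomial R-algebra P, in any set of variables, and a surjection q : P → S with kernel I. Let Ĩ_j be the ideal of P^{⊗n} generated by the copy of I in the j-th factor. The product Ĩ₁⋯Ĩ_n is the R-span of the tensors x₁⊗⋯⊗x_n with all x_j ∈ I. Put

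$$T=P^{\otimes n}/\tilde I_1\cdots\tilde I_n,\qquad I_j=\tilde I_jT.$$

Then (a) and (b) hold.

The possible values of r(1) form an ideal. So for (c) we may assume γ = a₀a₁⋯a_n with all a_j ∈ 𝔞. Choose b₁, …, b_n ∈ S whose R-span Q contains 𝔞S. Let π : Rⁿ → Q send the basis vector e_j to b_j.

The R-linear map x ↦ a_jb_jq(x) sends P into Q. Since P is R-free with a basis containing 1, there are R-linear maps β_j : P → Rⁿ with

$$\pi\beta_j(x)=a_jb_j\,q(x),\qquad \beta_j(1)=a_je_j .$$

Define an R-linear map P^{⊗n} → R by

$$x_1\otimes\cdots\otimes x_n\longmapsto a_0\det\big(\beta_1(x_1),\dots,\beta_n(x_n)\big).$$

It sends 1 to γ.

It remains to see that this map factors through T. Suppose all x_j ∈ I, and let U be the matrix with columns β_j(x_j). Then (b₁, …, b_n)U = 0. Multiplying by the adjugate of U shows that det U kills Q. Since a₀·1 ∈ Q, we get a₀ det U = 0 in S, and hence in R. ∎

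**Corollary 4.2.** *Let R → S have kernel J and a bound (𝔞, n). For every R-algebra R′, the kernel J′ of R′ → R′⊗_R S satisfies*

$$\mathfrak a^{\,n+1}J'^{\,n}\subset JR'.$$

*Proof.* Apply Proposition 4.1 to R/J → S, and put T′ = R′⊗_R T. By (b), J′ maps into I_jT′ for every j. By (a), J′ⁿ maps to zero in T′. For γ ∈ 𝔞^{n+1}, (c) gives an R′-linear map T′ → R′/JR′ sending 1 to γ. Hence γJ′ⁿ ⊂ JR′. ∎

## 5. Proof of Theorem A and its corollaries

We first deal with the kernel.

**Lemma 5.1.** *Suppose x^N = 0 for all x in an ideal J ⊂ R. Then N!·J^N = 0. Moreover there is N′, depending only on N, such that y^{N′} = 0 for every R-algebra R′ and every y ∈ JR′.*

*Proof.* The first claim follows from the polarization identity

$$N!\,x_1\cdots x_N=\sum_{E\subset\{1,\dots,N\}}(-1)^{N-|E|}\Big(\sum_{i\in E}x_i\Big)^N.$$

Write N! = p₁⋯p_h as a product of primes, with repetitions. Since Frobenius is additive and p_i^N ≥ N, we have y^{p_i^N} ∈ p_iR′ for y ∈ JR′. For N′ = N + Σ p_i^N it follows that y^{N′} ∈ N!·J^N R′ = 0. ∎

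For ε ∈ 𝔪 put R_ε = R/Ann_R(ε). Multiplication by ε defines an R-linear map R_ε → R sending 1 to ε. Therefore

$$(R^a\to R_\varepsilon^a)_{\varepsilon\in\mathfrak m}\ \text{ is almost split.} \tag{4}$$

**Lemma 5.2.** *If J is almost bounded nil, then Rᵃ → (R/J)ᵃ is a cover.*

*Proof.* By (4), Proposition 3.1 and (F1), we may replace R by R_ε. So assume x^N = 0 for all x ∈ J. With the notation of Lemma 5.1, we have J^N·(p₁)⋯(p_h) = 0. By (F2), the quotients (R/J)ᵃ, (R/p₁R)ᵃ, …, (R/p_hR)ᵃ form a cover of Rᵃ.

Over the first quotient our morphism becomes an isomorphism. Over each of the others it becomes a cover, by (F3). We conclude by (F1). ∎

**Proof of Theorem A(1).** Every bound for R → S is a bound for its base change. So the base change is moderate.

Let 𝔤 be the set of g ∈ V for which there is N with gx^N = 0 for all x ∈ J′. This is an ideal, and we must show 𝔪 ⊂ 𝔤.

Fix ε ∈ 𝔪. Lemma 5.1, applied to JR_ε and the algebra R′⊗_R R_ε, gives N′ with εy^{N′} = 0 for all y ∈ JR′. Each γ ∈ 𝔪 lies in a finite sum of ideals 𝔞^{n+1} coming from bounds. By Corollary 4.2, γJ′ⁿ ⊂ JR′ for some n depending on γ. Thus

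$$\varepsilon\gamma^{N'}x^{nN'}=0\qquad\text{for all }x\in J',$$

so εγ^{N′} ∈ 𝔤. Since N′ does not depend on γ, (F0) gives ε𝔪 ⊂ 𝔤. Hence 𝔪 = 𝔪² ⊂ 𝔤.

If J is almost nilpotent, choose N with εJ^N = 0. Then εγ^N J′^{nN} = 0. The same argument, applied to the ideal of elements of V that kill some power of J′, shows that J′ is almost nilpotent.

**Proof of Theorem A(3).** Put Ā = (R/J)ᵃ. Apply Proposition 4.1 to R/J → S, for every bound (𝔞, n) and every γ ∈ 𝔞^{n+1}. Since R → S is moderate, (c) shows that the resulting family (Ā → Tᵃ) is almost split. So it is a cover.

For each T in this family, Tᵃ → ∏(T/I_j)ᵃ is a cover by (a) and (F2). By (b) it factors through Tᵃ⊗_Ā B. Hence Tᵃ → Tᵃ⊗_Ā B is a cover. By (F1), Ā → B is a cover. Composing with the cover A → Ā of Lemma 5.2 proves the claim.

**Proof of Theorem A(2).** Use the same family (Ā → Tᵃ). By (b), each (T/I_j)ᵃ⊗_A M is a base change of B⊗_A M, so it is almost projective. Since M is flat, (F2) shows that Tᵃ⊗_A M is almost projective. By Proposition 3.1, Ā⊗_A M is almost projective over Ā.

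Now let ε ∈ 𝔪. The ideal JR_ε is nilpotent, and the flat module R_εᵃ⊗_A M is almost projective modulo this ideal. By (F2) it is almost projective over R_εᵃ. Finally (4) and Proposition 3.1 show that M is almost projective. ∎

**Proof of Corollary 1.** Take R = A_* and S = B_*. Then (𝔪𝔪₀, n) is a bound for every finitely generated 𝔪₀ ⊂ 𝔪. The ideals (𝔪𝔪₀)^{n+1} sum to 𝔪, and 𝔪J^k = 0. So Theorem A gives parts 2 and 3.

For part 1, finiteness and uniform almost finiteness are clearly stable under base change. Take R′ = C_*. Corollary 4.2 gives 𝔪J′ⁿ ⊂ JR′, and therefore 𝔪J′^{nk} = 0. Since J′ᵃ = Ker(C → C⊗_A B), this proves the last assertion. ∎

**Proof of Corollary 2.** For B = (R/J)ᵃ we have B⊗_A B = B. So a descent datum is just an object over B, and the first assertion follows from Lemma 5.2.

In the general case, the first assertion and Theorem A(1) show that base change along each of the multiplication maps B^{⊗3} → B^{⊗2} → B is an equivalence on wÉt and on Ét. Let C be an object over B. There is then a unique isomorphism between its two pullbacks to B^{⊗2} that restricts to the identity on the diagonal. This isomorphism is natural in C and satisfies the cocycle condition, because both properties can be checked on the diagonal.

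Every descent datum restricts to the identity on the diagonal. So descent data are again equivalent to objects over B, and we conclude by Theorem A(3). ∎

**Remark.** Part 2 of Theorem A does need the stronger hypothesis on J. Take V = 𝔪 = 𝔽₂, R = 𝔽₂[x₁, x₂, …]/(x₁², x₂², …) and J = (x₁, x₂, …). Every element of J has square zero. The colimit M of R → R → ⋯ along multiplication by x₁, x₂, … is flat and nonzero, and M/JM = 0. It is not projective, since projective modules over the local ring R are free.

## 6. Proof of Theorem B

Let S = V[ℚ/ℤ] be the group algebra, with basis [λ] for λ ∈ ℚ/ℤ. Let ⟨λ⟩ ∈ [0,1) be the representative of λ. Since ⟨λ+μ⟩ ≤ ⟨λ⟩ + ⟨μ⟩, the submodule

$$R=\bigoplus_{\lambda\in\mathbb Q/\mathbb Z}V\,t^{\langle\lambda\rangle}[\lambda]$$

is a subalgebra of S. It contains tS. It also contains the elements s^r := t^r[r] for rational r ≥ 0, which are nonzerodivisors in S.

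Given λ and n ≥ 1, write ⟨λ⟩ = j/n + ρ with 0 ≤ j < n and 0 ≤ ρ < 1/n. Then t^{1/n}[λ] = t^{1/n−ρ}s^ρ[j/n]. Therefore

$$t^{1/n}S\subset\sum_{j=0}^{n-1}R\,[j/n].$$

This gives n(δ) ≤ ⌈v(t)/δ⌉. In particular A → B is almost finite.

**Part 1.** The submodule I = tV ⊕ ⨁_{λ≠0} V s^{⟨λ⟩} is an ideal of R, because s^{⟨λ⟩}s^{⟨−λ⟩} = t for λ ≠ 0. We have R/I = V/tV and IS = 𝔪S. So C = (R/I)ᵃ is nonzero and C⊗_A B = 0.

**Part 2.** The ideal M = ⋃_{r>0} s^rR is a filtered union of free modules, so it is flat. Moreover S⊗_R M = ⋃ s^rS = 𝔪S, so B⊗_A Mᵃ ≅ B.

Suppose Mᵃ were almost projective. By (F4), there are linear forms f_i : M → R and elements m_i ∈ M such that

$$t^{1/4}x=\sum_i f_i(x)\,m_i\qquad(x\in M),$$

where for each x only finitely many f_i(x) are nonzero. Now t = s¹ ∈ M, and t·f_i(x) = x·f_i(t). Hence only finitely many of the forms f_i are nonzero. So t^{1/4}M ⊂ s^rR for some 0 < r < 1/2.

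Applying this to s^{r/2} gives t^{1/4−r/2}[−r/2] ∈ R. This is false, since ⟨−r/2⟩ = 1 − r/2.

**Part 3.** We first show that B⊗_A B = B. The kernel of S⊗_R S → S is generated by the elements u_λ − 1, where u_λ = [λ]⊗[−λ]. Since s^{1/n} ∈ R,

$$t^{1/n}u_{1/n}=s^{1/n}\otimes[-1/n]=1\otimes t^{1/n}.$$

So t^{1/n} kills u_{1/n} − 1. If nλ = 0, then u_λ is a power of u_{1/n}, and so t^{1/n} kills u_λ − 1. For each λ there are arbitrarily large such n. Hence the kernel is almost zero.

Thus descent data along A → B are just objects over B. Choose a prime ℓ invertible in V, and consider the idempotent

$$e=\ell^{-1}\sum_{j=0}^{\ell-1}[j/\ell]\in S.$$

It defines a morphism of étale B-algebras B×B → B, given by (x,y) ↦ ex + (1−e)y. If this came from a morphism A×A → A, we would have 𝔪e ⊂ R. That is false, because the coefficient of [1/ℓ] in e is a unit. So the base change functor is not full.

The direct factor (eS)ᵃ of B is étale over B. Suppose it is isomorphic to B⊗_A C for a flat A-algebra C. Then C embeds in (eS)ᵃ, so it is killed by z = t(1−e) ∈ R.

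Put 𝔨 = Ann_R(z) = R ∩ eS. Multiplication by z gives an injection R/𝔨 → R. Tensoring it with C gives a monomorphism C/𝔨C → C that is also the zero map. Hence C = 𝔨C. After base change to B, we obtain 𝔪e ⊂ 𝔨S.

On the other hand, the coefficients of an element of eS are constant on cosets of (1/ℓ)ℤ/ℤ. Each such coset contains some λ with ⟨λ⟩ ≥ 1/2. Therefore 𝔨 ⊂ t^{1/2}S. We get 𝔪e ⊂ t^{1/2}S, which is false. So the base change functor is not essentially surjective. ∎

## 7. Proof of Theorem C

We now use the multiplicative absolute value |·| on K. Its value group is dense in ℝ_{>0}.

### The spherically complete case

Suppose K is spherically complete, and let Vᵃ → B be faithfully flat. Then S = B_* is torsion-free. For a ∈ 𝔪 we have B/aB ≠ 0, so 1 ∉ aS. Hence the seminorm ‖x‖ = inf{|a| : x ∈ aS} on K⊗_V S satisfies ‖1‖ = 1.

Ingleton's Hahn–Banach theorem [In] says that, over a spherically complete field, a linear form on a subspace that is bounded by an ultrametric seminorm extends to the whole space with the same bound. So there is a K-linear form r with r(1) = 1 and |r(x)| ≤ ‖x‖. It maps S into V. Thus Vᵃ → B splits, and it descends almost projectivity by Proposition 3.1.

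### A vanishing lemma

From now on K is not spherically complete. Fix a decreasing sequence of closed balls D_n ⊂ K (n ≥ 0) with empty intersection. Write x_n for their centres and r_n for their radii. We may assume that the r_n decrease strictly. Their limit r is positive because K is complete.

An **admissible system** with constants in a V-module N₀ is a system of equations

$$y_n-a_ny_{n+1}=w_n\qquad(n\ge1), \tag{5}$$

in unknowns y_n, where w_n ∈ N₀, a_n ∈ 𝔪 and ∏|a_n| > 0.

The next lemma refines the classical argument that a spherically complete normed space over such a field has no nonzero bounded linear forms (see [vR, Chapter 4]).

**Lemma 7.1.** *Let N₀ ⊂ N be V-modules such that every admissible system with constants in N₀ has a solution in N. Let 0 ≤ β ≤ 1, put 𝔟 = {x ∈ V : |x| ≤ β}, and let g : N → V/𝔟 be V-linear. For a submodule X ⊂ N put*

$$\|X\|=\sup\{|x| : x\in V,\ x \bmod \mathfrak b\in g(X)\}.$$

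*If ‖N₀‖ = ‖N‖, then g = 0.*

*Proof.* Suppose g ≠ 0, so that σ := ‖N‖ > β. After discarding finitely many balls, we may assume r₀β < rσ. For n ≥ 1 choose b_n ∈ K with

$$r_n<|b_n|\,\sigma<r_{n-1}.$$

The elements a_n = b_{n+1}/b_n lie in 𝔪, and ∏|a_n| > 0.

The element z_n = (x_{n+1} − x_n)/b_n satisfies |z_n| < σ = ‖N₀‖. So z_n mod 𝔟 = g(w_n) for some w_n ∈ N₀. Solve (5) in N, and lift each g(y_n) to ỹ_n ∈ V. Then |ỹ_n| ≤ σ.

Put ξ_n = x_n + b_nỹ_n. We have |ξ_n − x_n| < r_{n−1}, so ξ_n ∈ D_{n−1}. Also

$$|\xi_n-\xi_{n+1}|=|b_n|\,|\tilde y_n-a_n\tilde y_{n+1}-z_n|\le|b_n|\,\beta<r .$$

Hence ξ₁ lies in every D_n, a contradiction. ∎

**Corollary 7.2.** *For every ideal 𝔟 as in the lemma, Hom_V(W, V/𝔟) = 0.*

*Proof.* We apply the lemma with N₀ = N = W, so we must solve (5) in W. Put c_n = a₁⋯a_{n−1}, with c₁ = 1. The balls Σ_{j<n} c_jw_j + c_nW are nested. By spherical completeness they have a common point y₁. Then y_n = (y₁ − Σ_{j<n} c_jw_j)/c_n lies in W, and these elements solve (5). ∎

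### Construction of M

We identify a torsion-free V-module X with its image in W⊗_V X. For α ≤ ω₁ we construct increasing chains of torsion-free V-modules M_α and W-submodules G_α ⊂ W⊗M_α. Write H_α = (W⊗M_α)/G_α.

Start with M₀ = V and G₀ = W, and take unions at limit ordinals. The successor step has two stages.

**Stage 1.** Put

$$M'_\alpha=M_\alpha\oplus\bigoplus_{(u,c)\in M_\alpha\times W}V e^\alpha_{u,c},\qquad G_{\alpha+1}=G_\alpha\oplus\bigoplus_{(u,c)}W\,(e^\alpha_{u,c}-c\otimes u),$$

where the e^α_{u,c} are new free generators. Then G_{α+1} is the direct sum of G_α and a free W-module. Moreover (W⊗M′_α)/G_{α+1} = H_α.

**Stage 2.** For each admissible system τ with constants in M′_α ∩ G_{α+1}, adjoin generators y_{τ,n} to M′_α, subject to the equations (5) of τ. Let M_{α+1} be the resulting module.

The expressions y_{τ,n} − a_ny_{τ,n+1} are linearly independent. So M′_α injects into M_{α+1}, with quotient ⨁_τ Q_τ, where

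$$Q_\tau\cong\bigcup_n(a_1\cdots a_{n-1})^{-1}V\subset K.$$

In particular M_{α+1} is torsion-free. All the constants w_n lie in G_{α+1}, so the new relations become homogeneous modulo G_{α+1}. Thus

$$H_{\alpha+1}=H_\alpha\oplus\bigoplus_\tau W\otimes Q_\tau .$$

Finally put M = M_{ω₁}, G = G_{ω₁} and H = H_{ω₁}. The module M is nonzero and torsion-free, hence flat.

### The base change of M is almost projective

By construction G is free over W, and H is a direct sum of modules W⊗Q_τ. Each Q_τ is bounded in K, since ∏|a_n| > 0. So for every ε ∈ 𝔪 there is a nonzero x ∈ Q_τ with εQ_τ ⊂ xV ⊂ Q_τ. Hence ε·id_H factors through a free W-module.

The exact sequence 0 → G → W⊗M → H → 0 now shows that 𝔪 kills Ext¹_W(W⊗M, −). By (F4), (W⊗M)ᵃ is almost projective.

### M has no nonzero linear form

Let f : M → V be linear, and put N₀ = M ∩ G. Set β = sup|f(N₀)| and 𝔟 = {x ∈ V : |x| ≤ β}.

Fix u ∈ M, and choose α < ω₁ with u ∈ M_α. We have e^α_{u,c} ≡ c⊗u modulo G. Therefore, for a ∈ V and c, c′ ∈ W, the elements

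$$e^\alpha_{u,ac+c'}-a\,e^\alpha_{u,c}-e^\alpha_{u,c'}\qquad\text{and}\qquad e^\alpha_{u,1}-u$$

lie in N₀. So c ↦ f(e^α_{u,c}) mod 𝔟 is a V-linear map W → V/𝔟 that sends 1 to f(u) mod 𝔟. By Corollary 7.2 this map vanishes, and so |f(u)| ≤ β. We have shown that

$$\sup|f(M)|=\sup|f(N_0)|.$$

The countably many constants of an admissible system in N₀ all lie in M_α ∩ G_α for some α < ω₁. By Stage 2, the system has a solution in M. Lemma 7.1, applied to N₀ ⊂ M, to the map f and to the zero ideal, gives f = 0.

Thus Hom_V(M,V) = 0. Since M is nonzero and torsion-free, no nonzero multiple of id_M factors through a free module. By (F4), Mᵃ is not almost projective. The field K has a spherically complete rank one extension (see [vR, Chapter 4]), and V → W is faithfully flat. This completes the proof of Theorem C. ∎
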